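\documentclass{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ls}{\mathcal{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Linear systems of $(\pp^1)^r$ through multiple points]{Linear systems of $(\pp^1)^r$ through\\ general points of any multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general points of multiplicity at most $m$ impose the expected number of conditions on hypersurfaces of $(\pp^1)^r$ of any multi-degree when $r\geq 11m$, and that this fails for $r=3m-2$. For each $m$ we also classify the special systems, in all dimensions, up to a finite list.
\end{abstract}
\maketitle

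\section*{Introduction}

The dimension of a linear system of $(\pp^1)^r$ through general double points is known in every case. Building on the multilinear case \cite{CGG}, Laface and Postinghel \cite{LP} proved that the special systems consist of two infinite families and two sporadic examples, and that none occurs for $r\geq5$.

Much less is known for higher multiplicities. On $\pp^1\times\pp^1$ the special systems with multiplicities at most three are classified in \cite{La,Le}. For any $r$, Laface and Moraga \cite{LM} corrected the expected dimension to account for the fibers through a multiple point, and settled the case of two points. The asymptotic theorem of Alexander and Hirschowitz \cite{AH} allows any bounded multiplicities, but it concerns high powers of an ample bundle on a fixed variety.

In this paper we show that the picture of \cite{LP} persists for every multiplicity. No system with multiplicities at most $m$ is special if $r\geq 11m$, whatever the degrees and the number of points. This bound is optimal up to a constant factor. Moreover, for each $m$, the special systems of all the varieties $(\pp^1)^r$ come from finitely many of them by one explicit transformation. For equal multiplicities we list all the infinite families and compute their dimensions. We expect that $11m$ can be replaced by $3m-1$, which is the bound of \cite{LP} for $m=2$, but we do not prove this.

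The method is to degenerate a small group of multiple points in two ways, so that the limits differ by exactly one linear condition. The stationarity argument of Blomenhofer and Casarotti \cite{BC} gives maximal rank when the number of conditions is far from the number of monomials. Rado's theorem on independent transversals then chooses one limit for each group, and this covers the remaining range. Collisions of multiple points are a standard tool, see \cite{Hi,Ev,GO}, and the bounds of \cite{BC} were combined with the Horace method, for double points, in \cite{ABGO}. No computer calculation is needed.

Section 1 fixes the notation and Section 2 states the results. The two limits are constructed in Section 3, and the dimension of the limit systems is estimated in Section 4. Section 5 proves the non-speciality and finiteness statements. Section 6 describes the special systems.

\section{Notation}

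We work over $\mathbb C$ and write $a_+:=\max\{a,0\}$. Let $r\geq2$ and $d=(d_1,\dots,d_r)$, with $1\leq d_1\leq\dots\leq d_r$. Put
\[
 N:=\prod_{i=1}^r(d_i+1),\qquad |d|:=d_1+\dots+d_r,\qquad D:=|d|-d_r.
\]
Let $P$ and $P_0$ be the sets of integer points of $\prod_{i\leq r}[0,d_i]$ and $\prod_{i<r}[0,d_i]$. Denote by $\ls=\ls_d(m_1,\dots,m_n)$ the system of hypersurfaces of $(\pp^1)^r$ of multi-degree $d$ with multiplicity at least $m_j\geq1$ at the $j$-th of $n$ general points. One point of multiplicity $\mu$ imposes exactly
\[
 t(\mu):=\#\{\alpha\in P:|\alpha|<\mu\}
\]
conditions. Note that $t(\mu)\leq(r+1)t(\mu-1)$ for $\mu\geq2$. The \emph{virtual} and \emph{expected dimensions} of $\ls$ are
\[
 v(\ls):=N-1-\sum_{j=1}^n t(m_j),\qquad e(\ls):=\max\{v(\ls),-1\},
\]
and $\ls$ is \emph{special} if $\dim(\ls)>e(\ls)$. This is called \emph{fiber special} in \cite{LM}. It is the usual notion when all $m_j\leq d_1+1$, in particular for double points.

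Let $V:=H^0((\pp^1)^r,\mathcal O(d))^*$, with the basis $\{e_\alpha\}_{\alpha\in P}$ dual to the monomials. It is an irreducible module for $G:=\SL_2^r$. The conditions imposed by a $\mu$-fold point at the origin span
\[
 T_\mu:=\langle e_\alpha:|\alpha|<\mu\rangle,
\]
and the other points give the translates $gT_\mu$, $g\in G$. For a list $\bU=(U_1,\dots,U_n)$ of subspaces of $V$ define its \emph{length} and its \emph{rank} by
\[
 \ell(\bU):=\sum_j\dim U_j,\qquad \rho(\bU):=\dim\sum_j g_jU_j\quad(g_1,\dots,g_n\in G\text{ general}).
\]
Thus $\ls$ is non-special if and only if the list $(T_{m_1},\dots,T_{m_n})$ has $\rho=\min\{\ell,N\}$. By semicontinuity, a sum of special translates of the $U_j$, or of limits of translates, has dimension at most $\rho(\bU)$.

\section{The classification theorems}

From now on $m\geq2$ is a fixed integer.

\begin{theorem}\label{main}
If $r\geq11m$, then every system $\ls_d(m_1,\dots,m_n)$ of $(\pp^1)^r$ with all $m_j\leq m$ is non-special. If $r=3m-2$, then $\ls_{(1,\dots,1)}(m^3)$ is special.
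\end{theorem}

\begin{theorem}\label{homogeneous}
With finitely many exceptions $(r,d,n)$, the system $\ls=\ls_d(m^n)$ is special if and only if $D\leq m$, $n$ is odd and the integer
\[
 a:=d_r-nm+\tfrac12(n+1)D
\]
satisfies $0\leq a\leq D-2$. In this case $\dim(\ls)=\sum_{\beta\in P_0}(a+1-|\beta|)_+-1$.
\end{theorem}

For $m\leq3$ the infinite families are the following, where $n=2k+1$ and $k\geq1$.
\begin{center}
\begin{tabular}{c|l|c|c}
$m$ & degrees & $v(\ls)$ & $\dim(\ls)$\\
\midrule
$2$ & $(2,2k)$, $(1,1,2k)$ & $-1$ & $0$\\
$3$ & $(2,4k+1)$, $(1,1,4k+1)$ & $-1$ & $0$\\
    & $(3,3k)$, $(1,2,3k)$, $(1,1,1,3k)$ & $-r-1$ & $0$\\
    & $(3,3k+1)$, $(1,2,3k+1)$, $(1,1,1,3k+1)$ & $r-1$ & $r$
\end{tabular}
\end{center}
The first row contains the two families of \cite{LP}, and the cases with $r=2$ appear in \cite{La,Le}. The special system of Theorem~\ref{main} is the known exception $\ls_{(1,1,1,1)}(2^3)$ if $m=2$. For $m=3$ it was found in \cite[Example 5.2]{LM}.

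Now allow any multiplicities $m_j\leq m$. If $d_r\geq3m$ and two multiplicities, say $m_1$ and $m_2$, are at least $D$, we can \emph{reduce} $\ls$ to
\begin{equation}\label{reduction}
 \ls':=\ls_{(d_1,\dots,d_{r-1},\,d_r+D-m_1-m_2)}(m_3,\dots,m_n).
\end{equation}
We call $\ls$ \emph{minimal} if it cannot be reduced. This is always so when $D>m$.

\begin{theorem}\label{mixed}
A reduction preserves the dimension and the virtual dimension. There are only finitely many minimal special systems with multiplicities at most $m$, all values of $r$ being taken together.
\end{theorem}

These results can be read on the Segre-Veronese embedding $(\pp^1)^r\to\pp^{N-1}$. The projectivizations of the $gT_\mu$ are its osculating spaces of order $\mu-1$. So, for $r\geq11m$, any number of general osculating spaces of orders less than $m$ either are independent or span $\pp^{N-1}$. For tangent spaces this property is, by Terracini's Lemma, the non-defectivity of all the secant varieties.

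\section{The collision technique}

Fix a multiplicity $\mu$. A \emph{$q$-limit} is a subspace of $V$ in the closure, inside the Grassmannian, of the set of direct sums of $q$ translates of $T_\mu$. The $q$-limits form a closed $G$-stable set. If a $q$-limit and a $q'$-limit meet only in zero, then their sum is a $(q+q')$-limit.

A \emph{switch of size $q$} for $\mu$ is a pair of $q$-limits $S_1,S_2$ whose intersection has codimension one in each of them. Two distinct points give a switch of size one for $\mu=1$. In the rest of this section $\mu\geq2$.

\subsection{Blocks and diagrams}\label{blocks}
Split $\{1,\dots,r\}$ into three sets $I_x,I_y,I_z$, possibly empty, and let $K_x,K_y,K_z$ be the sums of the $d_i$ over them. Let $\SL_2^3$ act on $V$, each factor acting diagonally on one of the three groups of lines. Fix a decomposition of $V$ into irreducible submodules, which we call \emph{blocks}.

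A block has highest weight $(K_x-2i_x,K_y-2i_y,K_z-2i_z)$, with $i_x,i_y,i_z\geq0$. We call $i:=i_x+i_y+i_z$ its \emph{depth}. Exactly one block, the one generated by $e_0$, has depth zero. A block has a basis of weight vectors indexed by the \emph{cells} $(x,y,z)$ with
\[
 0\leq x\leq K_x-2i_x,\qquad 0\leq y\leq K_y-2i_y,\qquad 0\leq z\leq K_z-2i_z.
\]
Comparing weights, the vector of the cell $(x,y,z)$ is a combination of the $e_\alpha$ with $|\alpha|=i+x+y+z$. A \emph{diagram} is a set of cells of the various blocks, and we identify it with its span. In particular $T_\mu$ is the diagram given in each block by
\[
 x+y+z<\mu-i.
\]

Consider the lines of cells parallel to one axis, say the $x$-axis. The \emph{$x$-reflection} of a diagram reverses all these lines. The \emph{$x$-compression} replaces the cells of the diagram on each line by an initial segment of the same cardinality. Suppose that on each line the numbers of cells of two diagrams $A$ and $B$ add up to at most the cardinality of the line. Then $A+_xB$ denotes the diagram formed by the initial segments with these total numbers of cells.

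\begin{lemma}\label{operations}
If a diagram $A$ is a $q$-limit, so are its reflections and compressions. If moreover $B$ is a $q'$-limit and $A+_xB$ is defined, then $A+_xB$ is a $(q+q')$-limit.
\end{lemma}
\begin{proof}
A reflection is induced by a Weyl element of the corresponding $\SL_2$. For compressions, take the closure of the orbit of $A$ under the Borel subgroup of this $\SL_2$ which preserves $\langle e_0\rangle$. It contains a fixed point, by Borel's theorem. Every point of the closure is a direct sum of subspaces of the spans of the lines, with the same dimensions as for $A$. Each line spans an irreducible $\SL_2$-module, whose only Borel-stable subspaces are the initial segments. So the fixed point is the compression.

Finally, the compression of $A$ is disjoint from the reflection of the compression of $B$. Their union is a $(q+q')$-limit, and its compression is $A+_xB$.
\end{proof}

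\subsection{Two limits of the same points}
A \emph{slice} is the set of cells of one block with a fixed value of $y$. It has rows $z=0,\dots,h$, each with $w$ cells, where
\[
 h=K_z-2i_z,\qquad w=K_x+1-2i_x.
\]
Let $k\geq0$, and let the diagrams $B$ and $C$ be a $q_B$-limit and a $q_C$-limit. Assume that in each slice they are given by $x+z<b$ and $x+z<c$, where the integers $b,c\geq0$ depend on the slice and satisfy
\begin{equation}\label{room}
 w\geq(k+1)b+c,\qquad\text{and}\qquad k\geq1\ \text{ or }\ h\geq b+c-1.
\end{equation}
For $j=k,k+1$ let $F_j$ be obtained from the $z$-reflection of $C$ by adding $j$ copies of $B$ with the operation $+_x$. Its row $z$ consists of the first
\[
 f_j(z):=j(b-z)_++(c-h+z)_+
\]
cells. The $z$-compression $F_j^\downarrow$ is obtained by sorting these rows by decreasing length. By Lemma~\ref{operations}, both
\[
 S_1:=F_k^\downarrow+_xB\qquad\text{and}\qquad S_2:=F_{k+1}^\downarrow
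\]
are $((k+1)q_B+q_C)$-limits.

\begin{lemma}\label{sorting}
Fix a slice and put $\delta:=\min\{c,h-b+1\}-k$. If $b=0$ or $\delta\leq0$, then $S_1$ and $S_2$ agree in this slice. If $b\geq1$ and $\delta=1$, then each of them has exactly one cell of the slice which is not in the other.
\end{lemma}
\begin{proof}
The case $b=0$ is clear, so let $b\geq1$ and $\delta\leq1$. Call \emph{head} of $f_j$ the values with $z<b$, and \emph{tail} the others. The tails of $f_k$ and $f_{k+1}$ coincide, and both heads are non-increasing by \eqref{room}. If $h<b$, then $\delta\leq0$ and there is no tail, so $S_1$ and $S_2$ agree.

Let $h\geq b$. The largest entry of the tail is $c$, and it occurs only once if $c\geq1$. The last entry of the head of $f_k$ is
\[
 f_k(b-1)=k+(b+c-1-h)_+=c-\delta.
\]
Hence $f_{k+1}(b-1)\geq c$, and to sort $f_{k+1}$ it is enough to sort its tail. If $\delta\leq0$ the same holds for $f_k$, so $S_1$ and $S_2$ agree.

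If $\delta=1$, we sort $f_k$ by exchanging the entry $c$ of the tail with the first entry $c-1$ of the head, and then sorting the tail. Thus $S_1$ has one cell more than $S_2$ in one row of the head, and one cell less in the row $z=b$. All the other rows agree.
\end{proof}

\subsection{Existence of switches}
We apply Lemma~\ref{sorting} in two ways.

\begin{lemma}\label{first}
Let $I_y=\emptyset$, $K_z>\mu$ and $K_x+1\geq\mu(\mu+1)$. If $I_x$ has one element, or if $K_z\geq2\mu-1$, then $\mu$ has a switch of size at most $\mu+1$.
\end{lemma}
\begin{proof}
Take $B=C=T_\mu$ and $k:=\min\{\mu-1,K_z-\mu\}\geq1$. Each block is a single slice, with $b=c=(\mu-i)_+$. Since $w\geq(k+2)\mu-2i\geq(k+2)(\mu-i)$, condition \eqref{room} holds.

The block of depth zero has $\delta=1$. Let $0<i<\mu$. If $I_x$ has one element, then $i=i_z$ and $\delta=1-i\leq0$. If $K_z\geq2\mu-1$, then $c\leq\mu-1=k$ and again $\delta\leq0$. So $S_1,S_2$ is a switch, of size $k+2$.
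\end{proof}

\begin{lemma}\label{second}
Let $K_y=3\mu-2-k$ with $0\leq k\leq\mu-2$, and let $K_z\geq2\mu-1$ and $K_x\geq(k+2)\mu$. Then $\mu$ has a switch of size $2k+3$.
\end{lemma}
\begin{proof}
Since $K_y\geq2\mu$, the $2$-limit $B:=T_\mu+_yT_\mu$ is defined. Let $C$ be the $y$-reflection of $T_\mu$. Then
\[
 b=(\mu-i-\lfloor y/2\rfloor)_+,\qquad c=(\mu-i-K_y+2i_y+y)_+.
\]
Both are at most $(\mu-i)_+$, so the bounds on $K_x$ and $K_z$ give $w\geq(k+1)b+c$ and $h\geq b+c-1$. In particular $\delta=c-k$.

If $b\geq1$, then $y\leq2(\mu-i)-1$, and therefore $c\leq(k+1-i)_+$. Among the slices with $b\geq1$, the one with $i=0$ and $y=2\mu-1$ has $c=k+1$, and all the others have $c\leq k$. So $S_1,S_2$ is a switch, of size $2(k+1)+1$.
\end{proof}

\begin{proposition}\label{switches}
The multiplicity $\mu$ has a switch of size at most $2\mu-1$ in each of the following cases:
\begin{enumerate}
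\item $D>\mu$ and $|d|\geq2\mu(\mu+2)$;
\item $r\geq7\mu$.
\end{enumerate}
If $r\geq7\mu$ and at least $3\mu-2$ of the $d_i$ equal $1$, then it has a switch of size $3$.
\end{proposition}
\begin{proof}
(1) If $d_r+1\geq\mu(\mu+1)$, apply Lemma~\ref{first} with $I_x=\{r\}$. Otherwise choose $I_z$ minimal with $K_z\geq2\mu-1$, and let $I_x$ be its complement. Then $K_z<2\mu+\mu(\mu+1)$, so $K_x>\mu(\mu+1)$ and Lemma~\ref{first} applies again.

(2) Let $I_y$ be the longest initial segment of $\{1,\dots,r\}$ with $K_y\leq3\mu-2$, and put $k:=3\mu-2-K_y$. More than $4\mu$ indices remain, and their degrees are all greater than $k$. Put $2\mu$ of them in $I_x$ and the others in $I_z$. Then $K_x\geq2\mu(k+1)$ and $K_z\geq2\mu$. If $k\leq\mu-2$, apply Lemma~\ref{second}. Otherwise $K_x\geq2\mu^2$, and we apply Lemma~\ref{first} after moving $I_y$ into $I_z$.

In the situation of the last assertion we have $k=0$.
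\end{proof}

\section{The dimension of the limit systems}

We say that a list has \emph{type} $(\tau,\sigma)$, with $\tau,\sigma$ positive integers, if each member has dimension at most $\tau$ and the dimensions of its distinct members add up to at most $\sigma$.

\subsection{Lists of length far from $N$}
The next lemma adapts the Stationarity Lemma of \cite{BC} to lists with different members. As explained there, the idea goes back to \AA dlandsvik and Nenashev.

\begin{lemma}\label{stationary}
Let $\bU=(U_0,\dots,U_n)$, and suppose that $M(g):=U_0\cap\sum_{j\geq1}g_jU_j$ is non-zero for general $g\in G^n$. Then we can obtain a list of rank $N$ by appending to $\bU$ at most $\dim U_0-1$ subspaces, each a copy of a member of $\bU$.
\end{lemma}
\begin{proof}
If appending a copy of some $U_j$, $j\geq1$, increases the general dimension of $M(g)$, we append it. This can be done at most $\dim U_0-1$ times. So it is enough to show that $\rho(\bU)=N$ when no copy increases this dimension.

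In that case $M(g)$ does not change if $g_j$ is replaced by another general element $g_j'$. Indeed, both subspaces equal the intersection obtained by using $g_jU_j$ and $g_j'U_j$ together. Changing one coordinate at a time, we see that $M(g)$ is a fixed subspace $M\neq0$ for $g$ in a dense open set $\Omega\subseteq G^n$.

Fix $g\in\Omega$. For general $\gamma\in G$ we have $\gamma^{-1}g\in\Omega$, so $\gamma M\subseteq\sum_{j\geq1}g_jU_j$. These translates of $M$ span $V$, because $V$ is irreducible.
\end{proof}

\begin{lemma}\label{far}
Let $\bU$ have type $(\tau,\sigma)$. If $\ell(\bU)\leq N-\tau^2$, then $\rho(\bU)=\ell(\bU)$. If $\ell(\bU)\geq N+\tau\sigma$, then $\rho(\bU)=N$.
\end{lemma}
\begin{proof}
If $\rho(\bU)<\ell(\bU)$, then Lemma~\ref{stationary} gives $N<\ell(\bU)+\tau(\tau-1)$. This proves the first statement.

For the second, set aside $\tau-1$ copies of each distinct member, or all its copies if there are fewer. The remaining list has length greater than $N$, so Lemma~\ref{stationary} applies to it. The copies to be appended are among those set aside.
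\end{proof}

\subsection{Factors of degree one}
When some degrees equal one, a symmetric form of the Horace method \cite{Hi} gives a bound which is linear in $\sigma$.

\begin{lemma}\label{horace}
Let $r\geq m$, $d_1=\dots=d_{m-1}=1$ and $Q:=2^{m-1}$. Let $\bU$ have type $(\tau,\sigma)$ and contain at least $QR$ copies of $T_\mu$, where $\mu\leq m$ and the integer $R$ satisfies
\[
 R\geq(r+1)\tau,\qquad \tau^2\leq R\,t(\mu)\leq N/Q.
\]
If $|\ell(\bU)-N|\geq(Q-1)\sigma$, then $\rho(\bU)=\min\{\ell(\bU),N\}$.
\end{lemma}
\begin{proof}
Round the number of copies of each member to a multiple of $Q$, upwards if $\ell(\bU)<N$ and downwards otherwise. The length remains at most $N$ in the first case and at least $N$ in the second. So it is enough to prove $\rho=\min\{\ell,N\}$ for the rounded list, which we still call $\bU$.

Write $V=\bigoplus_\eta e_\eta\otimes V'$, where $\eta\in\{0,1\}^{m-1}$ and $V'$ corresponds to the last $r-m+1$ factors. We use primes for the objects attached to $V'$, so that $N'=N/Q$. Passing to a limit under the diagonal torus of the first $m-1$ factors, we may assume that each member has the form $U=\bigoplus_\eta e_\eta\otimes U_\eta$. The subspace $T_\mu$ already has this form, with components $T'_{\mu-|\eta|}$, which are zero for $|\eta|\geq\mu$.

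Divide $\bU$ into groups of $Q$ equal members. To the members of each group apply the $Q$ products of Weyl elements of the first $m-1$ factors. These permute the indices $\eta$ simply transitively. Then translate all the members by independent general elements of $G'$. In each summand $e_\eta\otimes V'$ we now find general translates of the same list $\bU'$, to which a group of copies of $U$ contributes each of the $Q$ components of $U$. Hence
\[
 \rho(\bU)\geq Q\rho(\bU'),\qquad \ell(\bU)=Q\ell(\bU'),
\]
and it remains to show that $\rho(\bU')=\min\{\ell(\bU'),N'\}$.

The $QR$ copies of $T_\mu$ give a sublist $\bT$ of $\bU'$ of length $R\,t(\mu)\leq N'$. It contains at least $R$ copies of each of $T'_1,\dots,T'_\mu$. If $\ell(\bU')\geq N'+\tau$, discard members outside $\bT$ until the length lies in $[N',N'+\tau)$. Thus in all cases we may assume $\ell(\bU')<N'+\tau$.

Order $\bU'$ by putting first the members outside $\bT$, and then those of $\bT$ by decreasing multiplicity. Let $U$ be any non-zero member which precedes the copies of $T_1'$ in $\bT$. The members after $U$ have total dimension at least $\tau\dim U$. For $U$ outside $\bT$ this follows from $R\,t(\mu)\geq\tau^2$. For $U=T_j'$ in $\bT$, with $j\geq2$, it follows from $R\,t'(j-1)\geq\tau\,t'(j)$.

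So the initial list ending with $U$ has length less than $N'-\tau(\dim U-1)$. By Lemma~\ref{stationary}, applied to $V'$, a general translate of $U$ meets the sum of general translates of its predecessors only in zero. Finally, each general translate of $T_1'$ raises the dimension of the sum by one, until $V'$ is filled.
\end{proof}

\subsection{Choosing between the two limits}
We use Rado's theorem \cite{Ra}, in the form due to Perfect \cite{Pe}. Given non-empty finite subsets $A_1,\dots,A_u$ of a vector space, one can choose elements $a_j\in A_j$ whose span has dimension at least
\[
 \min_{J\subseteq\{1,\dots,u\}}\Bigl(\dim\Bigl\langle\bigcup_{j\in J}A_j\Bigr\rangle+u-|J|\Bigr).
\]

\begin{lemma}[Switching Lemma]\label{rado}
Let $S_1,S_2$ be a switch of size $q$ for $\mu$, and put $S^-:=S_1\cap S_2$ and $S^+:=S_1+S_2$. Let $\bU^\pm$ be obtained from a list $\bU$ by replacing $qu$ copies of $T_\mu$ with $u$ copies of $S^\pm$. Then $\ell(\bU^\pm)=\ell(\bU)\pm u$ and
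\[
 \rho(\bU)\geq\min\{\rho(\bU^-)+u,\ \rho(\bU^+)\}.
\]
\end{lemma}
\begin{proof}
The formula for the lengths is clear. Let $F$ be the sum of general translates of the members of $\bU^-$, the $u$ new members being translated by $g_1,\dots,g_u$. Write $S_i=S^-\oplus\langle\xi_i\rangle$, and let $A_j$ be the image of $\{g_j\xi_1,g_j\xi_2\}$ in $V/F$.

The dimension $\varphi(J)$ of the span of $\bigcup_{j\in J}A_j$ is a submodular function of $J$. By generality it depends only on $|J|$, so it is a concave function of $|J|$. Hence $\varphi(J)+u-|J|$ attains its minimum at $|J|=0$ or at $|J|=u$. Rado's theorem gives $i_1,\dots,i_u\in\{1,2\}$ such that
\[
 \dim\Bigl(F+\sum_jg_jS_{i_j}\Bigr)\geq\min\{\rho(\bU^-)+u,\ \rho(\bU^+)\}.
\]
Each $g_jS_{i_j}$ is a $q$-limit, so the left hand side is at most $\rho(\bU)$.
\end{proof}

\section{The proof of non-speciality}

Put $s:=t(1)+\dots+t(m)$. The results of the last two sections combine into a numerical criterion.

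\begin{proposition}\label{criterion}
Let $m_1,\dots,m_n\leq m$. Suppose that $m_j$ has a switch of size at most $q$ for every $j$, with at most one exception. Then $\ls_d(m_1,\dots,m_n)$ is non-special in each of the following cases:
\begin{enumerate}
\item $N\geq(q+1)^3s^3$;
\item $q=3$, $r\geq m$, $d_1=\dots=d_{m-1}=1$ and $N\geq2^{m-1}(3r+9m+16)s^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\bU=(T_{m_1},\dots,T_{m_n})$ and $\ell=\ell(\bU)$. If $\ell<N$, add simple points until $\ell=N$. If $\ell>N$, remove points as long as the length stays at least $N$. The hypothesis is preserved. So we may assume $N\leq\ell<N+s$, and we must prove $\rho(\bU)=N$.

We apply Lemma~\ref{rado} to a suitable multiplicity $\mu$. It is enough to show that
\begin{equation}\label{goal}
 \rho(\bU^-)=\ell-u,\qquad\rho(\bU^+)=N.
\end{equation}
Since $t(\mu)\leq s-1$, the lists $\bU^\pm$ have type $(\tau,\sigma)$, with $\tau:=qs$ and $\sigma:=(q+1)s$.

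(1) Put $u:=\tau\sigma$. Some $\mu$ with a switch of size at most $q$ occurs at least $qu$ times, for otherwise $\ell<qus+s\leq(q+1)^3s^3\leq N$. We have $\ell-u\leq N-\tau^2$ and $\ell+u\geq N+\tau\sigma$. So Lemma~\ref{far} gives \eqref{goal}.

(2) Put $Q:=2^{m-1}$, $u:=Q\sigma=4Qs$ and $R_\mu:=(r+1)\tau+\lceil\tau^2/t(\mu)\rceil$. Some $\mu$ with a switch of size at most $3$ occurs at least $QR_\mu+3u$ times, for otherwise
\[
 \ell<s+Q\sum_{\mu=1}^m\Bigl(\bigl((3r+15)s+1\bigr)t(\mu)+9s^2\Bigr)\leq Q(3r+9m+16)s^2\leq N.
\]
For this $\mu$ both lists $\bU^\pm$ contain at least $QR_\mu$ copies of $T_\mu$. Moreover
\[
 QR_\mu t(\mu)\leq\ell-u\leq N-(Q-1)\sigma,\qquad \ell+u\geq N+Q\sigma.
\]
So Lemma~\ref{horace} gives \eqref{goal}.
\end{proof}

To estimate $s$, let $\theta_i:=1+10^{-1}+\dots+10^{-d_i}$. Then $t(\mu)\leq\sum_{\alpha\in P}10^{\mu-1-|\alpha|}=10^{\mu-1}\prod_i\theta_i$, so that
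\begin{equation}\label{estimate}
 s\leq\frac{10^m}{9}\prod_{i=1}^r\theta_i.
\end{equation}
We have $\theta_i=1.1$ if $d_i=1$, and $\theta_i<10/9$ in all cases. Therefore
\begin{equation}\label{factors}
 \frac{d_i+1}{\theta_i^2}\geq1.65,\qquad
 \frac{d_i+1}{\theta_i^3}\geq
 \begin{cases}1.5&\text{if }d_i=1,\\ 2.18&\text{if }d_i\geq2,\end{cases}
 \qquad
 \frac{d_i+1}{\theta_i^3}\geq\sqrt{d_i+1}.
\end{equation}
We will also use the inequality $\lambda^p\geq2p\log\lambda$, valid for $\lambda>1$ and $p>0$.

\subsection{The case $r\geq11m$}
We prove the first assertion of Theorem~\ref{main}.

Suppose first that at least $3m-2$ of the $d_i$ equal $1$. By Proposition~\ref{switches}, every $\mu\leq m$ has a switch of size at most $3$. Since $1.62^{11}>200$, the inequalities \eqref{estimate} and \eqref{factors} give
\[
 \frac{N}{2^{m-1}s^2}\geq162\cdot\frac{1.65^r}{200^m}\geq162\cdot1.018^r\geq5r\geq3r+9m+16.
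\]
So Proposition~\ref{criterion}(2) applies.

Suppose now that fewer than $3m-2$ of the $d_i$ equal $1$. Every $\mu\leq m$ has a switch of size at most $q=2m-1$, and
\[
 \frac N{s^3}\geq729\Bigl(\frac{1.5^3\cdot2.18^8}{1000}\Bigr)^m\geq729\cdot1.7^m\geq(9\cdot1.19^m)^3\geq(2m)^3.
\]
So Proposition~\ref{criterion}(1) applies.\qed

\subsection{The case of minimal systems}
We prove the finiteness assertion of Theorem~\ref{mixed}. Let $\ls$ be minimal, with $|d|\geq m^610^{6m}$. If $d_r<3m$, then $D>m$. So in any case at most one of the $m_j$ is at least $D$. The others have switches of size at most $2m-1$, by Proposition~\ref{switches}(1). Since $N>|d|$, the inequalities \eqref{estimate} and \eqref{factors} give
\[
 \frac N{s^3}\geq\frac{729\sqrt N}{1000^m}\geq(2m)^3,
\]
and $\ls$ is non-special by Proposition~\ref{criterion}(1).

Only finitely many pairs $(r,d)$ remain. For each of them a special system has $n<N$, because $N$ general points make the system empty.\qed

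\section{The special systems}

It remains to study the reduction \eqref{reduction} and to compute the dimensions of the special systems of Section 2.

\subsection{Reduction}
The following lemma is a form of the standard Cremona transformation of $(\pp^1)^r$, see \cite[Section 2]{LM}. In it the last degree may be any integer, and a system with a negative degree is empty.

\begin{lemma}\label{cremona}
If $m_1,m_2\geq D$, then the systems $\ls$ and $\ls'$ of \eqref{reduction} have the same dimension.
\end{lemma}
\begin{proof}
Use affine coordinates $x=(x_1,\dots,x_{r-1})$ and $z$, and put the first two points at $(0,\dots,0)$ and $(\infty,\dots,\infty)$. The forms with the required multiplicities at these points are spanned by the monomials $x^\beta z^j$ with $\beta\in P_0$ and
\[
 m_1-|\beta|\leq j\leq d_r+D-m_2-|\beta|.
\]
The condition $0\leq j\leq d_r$ is automatic, since $m_1,m_2\geq D$. These are the monomials $z^{m_1}(x/z)^\beta z^{j'}$ with $0\leq j'\leq d_r+D-m_1-m_2$. On the torus, $z^{m_1}$ is invertible and $(x,z)\mapsto(x/z,z)$ is an automorphism. It takes the other points to general points and preserves multiplicities.
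\end{proof}

Let $N_0:=\#P_0$. Whenever the last degree is at least $\mu-1$, we have $t(\mu)=\sum_{\beta\in P_0}(\mu-|\beta|)_+$. This does not depend on the last degree, and
\begin{equation}\label{large}
 t(\mu)=N_0(\mu-D/2)\qquad\text{if }\mu\geq D.
\end{equation}
In a reduction the new last degree is at least $m+D$. So it is still the largest degree, and the numbers $t(m_j)$ are unchanged. By \eqref{large}, both $N$ and $\sum_jt(m_j)$ decrease by $N_0(m_1+m_2-D)$. Hence $v(\ls)=v(\ls')$, and the proof of Theorem~\ref{mixed} is complete.

\subsection{The infinite families}
\begin{proof}[Proof of Theorem~\ref{homogeneous}]
The systems with $D>m$ are minimal, so only finitely many of them are special. There are finitely many $d$ with $D\leq m$ and $d_r<m-1$. For each of them, speciality bounds $n$, and so does the condition $a\geq0$. Thus we may assume $D\leq m$ and $d_r\geq m-1$. We remove the points in pairs by Lemma~\ref{cremona}.

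If $n$ is even, we reach the complete system with last degree $d'=d_r-n(m-D/2)$. So $\dim(\ls)+1=N_0(d'+1)_+$, while $v(\ls)+1=N_0(d'+1)$ by \eqref{large}. Hence $\ls$ is non-special.

If $n$ is odd, we reach a system with last degree $a+m-D$ and one point of multiplicity $m$. Put this point at $(\infty,\dots,\infty)$. The system is then spanned by the $x^\beta z^j$ with $\beta\in P_0$ and $0\leq j\leq a-|\beta|$. Together with \eqref{large}, this gives
\[
 \dim(\ls)+1=\sum_{\beta\in P_0}(a+1-|\beta|)_+,\qquad v(\ls)+1=\sum_{\beta\in P_0}(a+1-|\beta|).
\]
So $\ls$ is special exactly when the last sum has both a positive and a negative term, that is, when $0\leq a\leq D-2$.
\end{proof}

\subsection{Three points of multiplicity $m$ on $(\pp^1)^{3m-2}$}
Our last proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
If $r=3m-2$ and $\ls=\ls_{(1,\dots,1)}(m^3)$, then $\dim(\ls)=v(\ls)+1\geq0$.
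\end{proposition}
\begin{proof}
An element of $G$ moves three general points onto the diagonal $\pp^1\subset(\pp^1)^r$. Use the blocks of Section~\ref{blocks} with $I_x=\{1,\dots,r\}$. A block of depth $i$ is dual to the space of binary forms of degree $r-2i$, and has dimension $3m-1-2i$. The three translates of $T_m$ are direct sums of their intersections with the blocks. In a block of depth $i$ they are the conditions of vanishing to order $(m-i)_+$ at three distinct points of $\pp^1$, so they span a subspace of dimension
\[
 \min\{3(m-i)_+,\ 3m-1-2i\}.
\]
There is exactly one linear relation for $i=0$, and none for $i\geq1$. Hence $\dim(\ls)=v(\ls)+1$. The blocks of depth two are not filled, and there are $\binom r2-r>0$ of them because $r\geq4$. So $\ls$ is not empty.
\end{proof}

\end{document}
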